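# Recovery of Sparsely Corrupted Signals Beyond the Uniqueness Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signal that is sparse in one general dictionary is observed together with noise that is sparse in a second one. Studer, Kuppinger, Pope, and Bölcskei gave coherence-based recovery thresholds for this problem, which halve for each support set that is unknown. We show that no support knowledge is needed to find *all* sparse solutions, even at sparsity levels exceeding their largest threshold by an arbitrary constant factor. For $N$ dictionary elements this takes $N^{O(\log N)}$ operations, which is optimal up to the constant in the exponent. For dictionaries of bounded spectral norm, including all pairs of orthonormal bases, polynomial time suffices up to any fixed fraction of the threshold previously established for two known supports. In that range, apart from a margin of one dictionary element, recovery is exact on every support for almost all coefficients. The main result rests on an uncertainty relation that holds outside an arbitrary sparse set.

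## I. Introduction

We study the recovery of sparse vectors $x\in\mathbb C^{N_a}$ and $e\in\mathbb C^{N_b}$ from
$$z=Ax+Be, \tag{1}$$
where $A\in\mathbb C^{M\times N_a}$ and $B\in\mathbb C^{M\times N_b}$ are known dictionaries with unit-norm columns. The supports are arbitrary and unknown. Two typical applications are the following.

- *Impulse noise and interference:* $Ax$ is the signal, and $Be$ consists of clicks at unknown times or tones at unknown frequencies.
- *Signal separation:* $Ax$ and $Be$ are two components of interest, such as the cartoon and texture parts of an image.

Studer et al. [1] derived deterministic recovery guarantees for (1) in terms of coherence parameters. Their thresholds are tight in the sense that, at the threshold, two sparse pairs can produce the same $z$. This leaves open how many sparse solutions there can be above the threshold, and whether they can be found without exhaustive search.

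### A. Contributions

Let $n_x,n_e$ bound the numbers of nonzero entries of $x,e$. Let $\mu_a,\mu_b$ be the coherences of $A,B$, and let $\mu_m$ be their mutual coherence. Set $N=N_a+N_b$ and
$$\kappa=\max\{1,\ \mu_an_x,\ \mu_bn_e,\ \mu_m\sqrt{n_xn_e}\}.$$
Every guarantee in [1] requires $\kappa<2$. Our main result, Theorem 5, holds for every $\kappa$ and every pair of dictionaries: all sparse solutions of (1) can be found with $N^{O(\kappa^{12}\log N)}$ operations. To our knowledge, no quasi-polynomial bound for general dictionaries was known above the uniqueness threshold, either on the running time or on the number of supports.

Theorem 6 gives polynomial time for well-conditioned supports and dictionaries of bounded norm. Theorem 4 replaces the combinatorial program of [1, Thm. 7] by one convex program with the same threshold. Corollary 7 gives conditions for exact recovery, and Theorem 8 gives lower bounds. For two orthonormal bases (ONBs) the comparison is as follows.

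| $n_xn_e\mu_m^2$ | Guarantee in [1] | This paper (supports unknown) |
|---|---|---|
| $<1/4$ | combinatorial search, $n_e$ known | one convex program, $n_e$ known |
| $<1/2$ | one support must be known | all solutions, polynomial time |
| $\le1-\epsilon$, $\epsilon>0$ fixed | both supports must be known | all solutions, polynomial time |
| any constant | none | all solutions, $N^{O(\log N)}$ time |

### B. Outline of the paper

Section II reviews earlier work. Section III proves the uncertainty relation, and Section IV states the recovery guarantees. Section V discusses their tightness, and Section VI concludes. The longer proofs are in the appendices.

### C. Notation

Write $D=[A\ B]$, with columns $d_i$, and $w=[x^T\ e^T]^T$. Put $G=D^HD$ and $H=G-I$. Subscripts select entries, columns, or submatrices, and $G_T=D_T^HD_T$. The projection $P_T$ zeroes all entries outside $T$, and $1_T$ is the indicator vector of $T$.

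The bounds $n_x,n_e$ are positive integers. An index set is *admissible* if it contains at most $n_x$ columns of $A$ and at most $n_e$ columns of $B$. An *admissible solution* is a vector $w$ with $Dw=z$ and admissible support. The one-dictionary problem is the special case in which $B$ is a single column orthogonal to those of $A$.

An *operation* is one linear-algebra step (such as least squares or an eigendecomposition) or one linearly constrained weighted $\ell_1$-minimization, of dimensions $O(M+N)$ and carried out exactly. Running time is counted in operations. All algorithms are deterministic, and all $O(\cdot)$ constants are absolute.

## II. Review of Previous Results

### A. The noiseless case

In a dictionary of coherence $\mu$, a $k$-sparse representation is unique, and basis pursuit (BP) finds it, if $(2k-1)\mu<1$ [2]–[4]. For two ONBs, uniqueness holds for $k<1/\mu$ and BP succeeds for $k<(\sqrt2-\frac12)/\mu$ [5]. The BP constant is sharp [6].

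### B. Structured noise

Define
$$g(u,v)=\lambda_{\min}\begin{pmatrix}1-\mu_a(u-1)&-\mu_m\sqrt{uv}\\-\mu_m\sqrt{uv}&1-\mu_b(v-1)\end{pmatrix}.$$
This function is nonincreasing in both arguments, and $g(u,v)>0$ is the condition written $uv<f(u,v)$ in [1]. Extending [7] and [8], the results of [1] guarantee recovery in the following cases:

- **Case I** (both supports known): $g(n_x,n_e)>0$.
- **Case II** (one support known): $g(2n_x,n_e)>0$ or $g(n_x,2n_e)>0$, respectively.
- **Case III** ($n_e$ known): $g(2n_x,2n_e)>0$, by a combinatorial program.
- **Case IV** (nothing known): the more restrictive conditions of [8].

Note that $g(n_x,n_e)>0$ implies $\kappa<2$. Geršgorin's theorem for the diagonal blocks of $G_S$, and the Frobenius norm for the off-diagonal block, give
$$\lambda_{\min}(G_S)\ge g(n_x,n_e)\quad\text{for every admissible }S. \tag{2}$$

Stable versions of these guarantees appear in [9], and [10] surveys the area. Much larger sparsity levels can be handled when supports are random [11], [12] or the dictionary is random [13].

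### C. Recovery beyond uniqueness

The closest earlier result is due to Dragotti and Lu [14]. For the Fourier–identity pair, they list all solutions with $n_xn_e<M/2$ in time $O(M^3)$. Their method is based on Prony's, and extends to certain pairs in which one basis is local. It is much faster than ours where it applies.

Abo Khamis et al. [15] introduced list versions of sparse approximation. Their coherence-based upper bounds require $(2k-1)\mu<1$ or more, and limit the overlap between the listed supports. Çivril [16] gives hardness evidence that the scaling $\mu=O(1/k)$ is needed for efficient sparse approximation.

We borrow several ideas.

- The sampling lemma is Maurey's [17]. Enumerating all small samples is an algorithmic device from [18], [19].
- Maximum-volume bases go back to Auerbach; see [20].
- Guessing a few error-free positions to cut down a low-dimensional subspace is used in list decoding [21].
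- $\ell_1$-minimization with one entry fixed is studied in [22].
- Kelner et al. [23] iteratively isolate the coordinates involved in near-dependencies when a covariance matrix has few small eigenvalues. Their bounds are exponential in the sparsity.

## III. An Uncertainty Relation Outside a Sparse Set

### A. The uncertainty relation

Give index $i$ the weight $p_i=(2n_x)^{-1/2}$ if it belongs to $A$, and $p_i=(2n_e)^{-1/2}$ otherwise. Define
$$\nu(T)=\sum_{i\in T}p_i^2,\qquad \|v\|_{1,p}=\sum_ip_i|v_i|,\qquad\|v\|_{\infty,p}=\max_i\frac{|v_i|}{p_i}.$$
Admissible sets satisfy $\nu(S)\le1$. With $K=2\kappa$ we have
$$|H_{ij}|\le Kp_ip_j,\qquad\text{and hence}\qquad\|H_{T,T'}\|_F\le K\sqrt{\nu(T)\nu(T')}. \tag{3}$$
Throughout, put
$$r=4K^2+1,\qquad C=18K^4,\qquad\mathcal N=\{h\in\mathbb C^N: Dh\in\operatorname{span}\{z\}\}.$$

**Theorem 1.** *For every $S$ with $\nu(S)\le1$ there is a set $Z\subseteq S^c$ with $|Z|\le r$ such that every $h\in\mathcal N$ with $h_Z=0$ satisfies*
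$$\|P_{S^c}h\|_{\infty,p}\le C\,\|P_{S^c}h\|_{1,p}. \tag{4}$$

Thus, if $P_{S^c}h\neq0$ has a fraction $1-\epsilon$ of its weighted $\ell_1$-norm on a set $T$, then $\nu(T)\ge(1-\epsilon)/C$. The relation in [1, Thm. 1] constrains the concentration of a whole null vector. Here $h$ is unrestricted on $S$, and the columns of $D_S$ may be linearly dependent.

The proof uses two lemmas.

**Lemma 2.** *Let $\nu(T)\le1$. From $D$, $z$, and $T$ one can compute a subspace $\mathcal L_T\subseteq\mathbb C^N$ of dimension at most $r$, and a matrix $Q_T$ with $|[Q_T]_{ij}|\le3K^2p_ip_j$, such that*
$$h-Q_TP_{T^c}h\in\mathcal L_T\quad\text{for all }h\in\mathcal N.$$

*Proof.* Let $\mathcal W$ be spanned by the eigenvectors of $G_T$ with eigenvalue below $1/2$. Each such eigenvalue contributes more than $1/4$ to $\|H_{T,T}\|_F^2\le K^2$, so $\dim\mathcal W\le4K^2$. Let $\Gamma$ be the inverse of $G_T$ on $\mathcal W^\perp$ and zero on $\mathcal W$. Then $\|\Gamma\|\le2$.

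Put $c=D^Hz$. Let $Dh=\gamma z$ and $u=P_{T^c}h$. The equation $Gh=\gamma c$ reads
$$h=\gamma c-H_{\cdot,T}h_T-Hu. \tag{5}$$
Its rows in $T$ give $G_Th_T=\gamma c_T-H_{T,\cdot}u$. Hence $h_T=y+\Gamma(\gamma c_T-H_{T,\cdot}u)$ for some $y\in\mathcal W$. Substituting into (5) yields
$$h=\gamma\,(c-H_{\cdot,T}\Gamma c_T)-H_{\cdot,T}\,y+(H_{\cdot,T}\Gamma H_{T,\cdot}-H)\,u.$$
Take $\mathcal L_T=\operatorname{span}\{c-H_{\cdot,T}\Gamma c_T\}+H_{\cdot,T}\mathcal W$ and $Q_T=H_{\cdot,T}\Gamma H_{T,\cdot}-H$. By (3) and Cauchy–Schwarz, $|[Q_T]_{ij}|\le(2K^2+K)p_ip_j\le3K^2p_ip_j$. ∎

**Definition 1.** Let $\psi_i$ be the functional $\ell\mapsto\ell_i/p_i$ on $\mathcal L_T$. A set $Z$ is *$T$-independent* if the $\psi_j$, $j\in Z$, are linearly independent; in that case $|Z|\le r$. Such a set *controls* the index $i$ if $\psi_i=\sum_{j\in Z}\alpha_{ij}\psi_j$ with all $|\alpha_{ij}|\le1$. For a controlled index, define the row vector
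$$\varphi_i=\frac{[Q_T]_{i,\cdot}}{p_i}-\sum_{j\in Z}\alpha_{ij}\frac{[Q_T]_{j,\cdot}}{p_j}.$$

**Lemma 3.** *Let $\nu(T)\le1$.*

*(a) Every index set $J$ contains a $T$-independent set that controls all of $J$.*

*(b) If $Z$ controls $i$, then $|[\varphi_i]_k|\le Cp_k$ for all $k$, and $h_i/p_i=\varphi_iP_{T^c}h$ for all $h\in\mathcal N$ with $h_Z=0$.*

*Proof.* (a) Among the bases of $\operatorname{span}\{\psi_i:i\in J\}$ drawn from these functionals, choose one that maximizes the absolute determinant in some fixed coordinates. Cramer's rule gives $|\alpha_{ij}|\le1$. If the span is zero, take $Z=\emptyset$.

(b) The bound follows from $(r+1)\,3K^2\le C$. For the identity, apply $\psi_i=\sum_j\alpha_{ij}\psi_j$ to $h-Q_TP_{T^c}h\in\mathcal L_T$ and use $h_Z=0$. ∎

*Proof of Theorem 1.* Apply Lemma 3 with $T=S$ and $J=S^c$. For $i\notin S$ it gives $|h_i|/p_i=|\varphi_iP_{S^c}h|\le C\|P_{S^c}h\|_{1,p}$. ∎

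### B. Necessity of the exceptional set

The set $Z$ cannot be omitted. Let $D$ be the Fourier–identity pair with $M$ a square, and let $n_x=n_e=\sqrt M$, so that $\kappa=1$. The comb signal gives a null vector $h$ with admissible support. Let $S$ be that support with one index removed. Then $P_{S^c}h$ is a single spike, and the ratio of the two norms in (4) is $2\sqrt M$, which is unbounded.

## IV. Recovery Without Support Knowledge

### A. Below the uniqueness threshold

We start with an elementary result that we have not found in the literature. Weighting the two $\ell_1$-norms differently is standard (see, e.g., [13]). The point is that a suitable weight attains the Case III threshold exactly.

**Theorem 4.** *Assume $g(2n_x,2n_e)>0$. Put $a=1-\mu_a(2n_x-1)$, $b=1-\mu_b(2n_e-1)$, and*
$$\lambda=\frac{1+\mu_b}{1+\mu_a}\sqrt{\frac{a\,n_x}{b\,n_e}}.$$
*Then any admissible solution is the unique minimizer of $\|\tilde x\|_1+\lambda\|\tilde e\|_1$ subject to $A\tilde x+B\tilde e=z$.*

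*Proof.* See Appendix A.

If only $n_e$ is known, use the largest $n_x\le N_a$ that meets the hypothesis. If nothing is known, try all pairs $(n_x,n_e)$. For two ONBs, add the candidates $(A^Hz,0)$ and $(0,B^Hz)$ and keep the sparsest output. This finds the sparsest representation in polynomial time throughout the uniqueness range $k<1/\mu_m$ of [5], for every pair of ONBs.

### B. Arbitrary sparsity levels

For an integer $t\ge1$, define
$$\mathcal V_t=\Big\{\frac1t\sum_{l=1}^t\frac{\sigma_l}{p_{j_l}}1_{\{j_l\}}\ :\ 1\le j_l\le N,\ \sigma_l^4=1\Big\},\qquad|\mathcal V_t|\le(4N)^t.$$
In both algorithms below, "choose" means that every possibility is explored. One sequence of choices is a *run*.

**Algorithm 1.** Let $t=\lceil144C^2\ln(5N)\rceil$.

1. Choose $Z$ with $|Z|\le r$, and set $T=\emptyset$.
2. *Closure.* While some $i\notin T$ satisfies
$$\min\{\|P_{T^c}h\|_{1,p}: h\in\mathcal N,\ h_Z=0,\ h_i=p_i\}<1/C, \tag{6}$$
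add the smallest such $i$ to $T$. (An infeasible program has value $+\infty$.) Then output $T$.
3. *Sampling.* Choose a $T$-independent set $Z'$ and a vector $v\in\mathcal V_t$. Add to $T$ every $i\notin T$ that is not controlled by $Z'$, and every controlled $i\notin T$ with $|\varphi_iv|\ge1/6$. Return to Step 2.

A run stops if $\nu(T)>1$, or if it would need more than $2C$ sampling steps.

**Theorem 5.** *For all dictionaries $A,B$, all $n_x,n_e$, and all $z$, the output of Algorithm 1 contains the support of every admissible solution. The number of output sets and the number of operations are at most*
$$N^{O(\kappa^{12}\log N)}.$$

*Proof.* See Appendix B.

Solving $D_Tw_T=z$ on each admissible output set gives all admissible solutions, and in particular the sparsest one. Nothing is assumed about the conditioning of the support or the dynamic range of the coefficients.

The two steps are complementary. By Theorem 1, closure finds unusually large entries of $w$ without branching and without error. When none are left, the unknown part of $w$ is spread out, and one small sample reveals a fixed share of the support.

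### C. Polynomial time up to the threshold for known supports

**Theorem 6.** *Let $0<\delta\le1$ and $\beta=\|D\|^2$. There is an algorithm whose output list contains every admissible solution whose support $S$ satisfies $\lambda_{\min}(G_S)\ge\delta$. The list size and the number of operations are at most*
$$N^{O(\kappa^{12}\delta^{-9}\log(2\beta\kappa/\delta))}.$$
*In particular, if $g(n_x,n_e)\ge\delta$, then $\kappa<2$ and the list contains every admissible solution.*

*Proof.* See Appendix C. The last sentence follows from (2).

For two ONBs, $\beta=2$ and $g(n_x,n_e)=1-\mu_m\sqrt{n_xn_e}$. Hence all solutions with $n_xn_e\le(1-\epsilon)/\mu_m^2$ are found in polynomial time for every fixed $\epsilon>0$. For the Fourier–identity pair this extends the range $n_xn_e<M/2$ of [14] to $(1-\epsilon)M$.

### D. Exact recovery

Let $\mathcal R$ be the set of pairs $(n_x,n_e)$ with $g(n_x+1,n_e)>0$ and $g(n_x,n_e+1)>0$. This is the Case I region, shrunk by one dictionary element.

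**Corollary 7.**

*(a) Let $S$ be any set admissible for a pair in $\mathcal R$. For Lebesgue-almost every $w$ supported on $S$, the vector $w$ is recovered exactly from $z=Dw$ in $N^{O(\log N)}$ operations, without knowledge of supports or sparsity levels. If that pair satisfies $g(n_x,n_e)\ge\delta$ for a given $\delta$, the number of operations is polynomial in $N$ for fixed $\delta$ and $\beta$.*

*(b) Let $M$ be prime, let $A$ be the Fourier basis and $B=I$, and suppose $2(n_x+n_e)\le M$. Then every $w$ with admissible support is recovered exactly in $M^{O(\kappa^{12}\log M)}$ operations, where $\kappa=\max\{1,\sqrt{n_xn_e/M}\}$.*

*Proof.* (a) The uniqueness argument is standard (cf. [11], [24]). Let $S'$ be admissible for some pair in $\mathcal R$.

If $S\subseteq S'$, then $D_{S'}$ is injective by (2), so $w$ is the only solution supported in $S'$. Otherwise, pick $i\in S\setminus S'$. By (2), the columns indexed by $S'\cup\{i\}$ are independent. Hence the vectors $w$ supported on $S$ for which $Dw$ lies in the range of $D_{S'}$ form a proper subspace.

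Outside a finite union of proper subspaces, $w$ is therefore the only solution admissible for a pair in $\mathcal R$. Apply Theorem 5 to each of the at most $N^2$ relevant pairs in $\mathcal R$, or Theorem 6 to those with $g\ge\delta$.

(b) Tao [25] proved that, for prime $M$, the supports of a nonzero vector in $\mathbb C^M$ and of its Fourier transform have total size at least $M+1$. The difference of two distinct admissible solutions would contradict this. Now apply Theorem 5. ∎

## V. Discussion of the Guarantees

### A. Tightness

**Theorem 8.**

*(a) Let $M=4^m$, let $A$ be the Walsh–Hadamard basis and $B=I$, and let $1\le j\le m$. For $n_x=2^m$ and $n_e=2^m-2^{m-j}$ we have $g(n_x,n_e)\ge2^{-j-1}$, and some $z$ has at least $M^{j/2}$ admissible solutions with distinct supports.*

*(b) For every prime $q$ there are dictionaries $A$ with arbitrarily large $N_a$, and integers $k$ with*
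$$(k-1)\mu_a<\frac12+\frac1{2(q-1)},$$
*such that some $z$ has at least $N_a^{(\log_qN_a)/8}$ representations with distinct supports of size $k$.*

*Proof.* See Appendix D.

Part (a) with $j=m$ gives $M^{(\log_2M)/4}$ solutions at $\kappa=1$. So the factor $\log N$ in the exponent of Theorem 5 is necessary for listing, even for two ONBs inside the Case I region. Part (a) also shows that the exponent in Theorem 6 must grow at least like $\log(1/\delta)$.

Part (b) with $q=3$ has $\delta\ge1/4$, so the dependence on $\beta$ in Theorem 6 cannot be removed. Taking $q$ large, we see a sharp transition for a single dictionary. The worst-case number of supports is one when $(2k-1)\mu<1$. It is $N^{\Theta_c(\log N)}$ when $k\le c/\mu$, for every constant $c>1/2$.

### B. The factor of two

In [1], each unknown support costs a factor of two in sparsity. This loss is unavoidable if every signal must be identified uniquely. Corollary 7(a) shows that, on each support, it is caused by a set of coefficients of measure zero. For coefficients in that set, Theorems 5 and 6 still return a list containing the true signal. This matters when $e$ depends on $x$, as in clipping, where the coefficients need not be generic.

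### C. The square-root bottleneck

Theorem 5 remains quasi-polynomial when $\kappa$ is polylogarithmic in $N$. For example, for prime $M$ and fixed $c$, Corollary 7(b) recovers every signal with $n_x,n_e\le\sqrt M\log^cM$ in quasi-polynomial time once $M$ is large. This gains a polylogarithmic factor over the square-root scale. It does not approach the nearly linear sparsity levels available for random supports.

## VI. Conclusion

Above the coherence thresholds, sparse solutions may cease to be unique, but they can still be enumerated in quasi-polynomial time at any constant multiple of those thresholds.

The exponents in Theorems 5 and 6 are large and have not been optimized, so only Theorem 4 gives a practical method. We have not treated additional dense noise or bit complexity. Finally, the lower bounds concern listing. Whether *one* sparse solution can always be found in polynomial time for fixed $\kappa$ remains open.

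## Appendix A: Proof of Theorem 4

The hypothesis says that $a,b>0$ and $\theta:=2\mu_m\sqrt{n_xn_e/(ab)}<1$. Let $Ay+By'=0$ with $(y,y')\ne0$. Taking inner products with single columns, as in [8], gives
$$(1+\mu_a)\|y\|_\infty\le\mu_a\|y\|_1+\mu_m\|y'\|_1,\qquad(1+\mu_b)\|y'\|_\infty\le\mu_b\|y'\|_1+\mu_m\|y\|_1.$$
The choice of $\lambda$ ensures
$$\frac{2\lambda n_e\mu_m}{1+\mu_b}=\frac{\theta a}{1+\mu_a},\qquad\frac{2n_x\mu_m}{1+\mu_a}=\frac{\lambda\theta b}{1+\mu_b}.$$
Let $\mathcal X,\mathcal E$ be the supports of $x,e$. Then
$$\begin{aligned}2\big(\|y_{\mathcal X}\|_1+\lambda\|y'_{\mathcal E}\|_1\big)&\le2n_x\|y\|_\infty+2\lambda n_e\|y'\|_\infty\\&\le\Big(1-\frac{(1-\theta)a}{1+\mu_a}\Big)\|y\|_1+\lambda\Big(1-\frac{(1-\theta)b}{1+\mu_b}\Big)\|y'\|_1\\&<\|y\|_1+\lambda\|y'\|_1.\end{aligned}$$
By the triangle inequality, moving from $(x,e)$ to $(x+y,e+y')$ raises the objective by at least $\|y\|_1+\lambda\|y'\|_1-2(\|y_{\mathcal X}\|_1+\lambda\|y'_{\mathcal E}\|_1)>0$. ∎

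## Appendix B: Proof of Theorem 5

### A. Sampling

**Lemma 9** (Maurey's method). *If $\|u\|_{1,p}\le1/\sqrt2$, there is a random $v\in\mathcal V_t$ such that, for every row vector $\varphi$ with $|\varphi_k|\le\Lambda p_k$ for all $k$ and every $\eta>0$,*
$$\Pr\{|\varphi(v-u)|\ge\eta\}\le4\exp\big(-t\eta^2/(4\Lambda^2)\big).$$

*Proof.* We have $\sum_jp_j(|\operatorname{Re}u_j|+|\operatorname{Im}u_j|)\le1$, and $\mathcal V_1=-\mathcal V_1$. So $u$ lies in the convex hull of $\mathcal V_1$. Let $v$ be the average of $t$ independent draws from a distribution on $\mathcal V_1$ with mean $u$. On each draw, $\varphi$ has modulus at most $\Lambda$. Apply Hoeffding's inequality to the real and imaginary parts, each with deviation $\eta/\sqrt2$. ∎

### B. One run finds a given support

Let $w$ be an admissible solution with support $S$. In Step 1, choose the set $Z\subseteq S^c$ given by Theorem 1. We show that later choices can be made so that $T\subseteq S$ throughout, and $T=S$ eventually.

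*Closure preserves $T\subseteq S$.* Let $i\notin S$, and let $h$ be feasible in (6). Theorem 1 gives
$$1=|h_i|/p_i\le C\|P_{S^c}h\|_{1,p}\le C\|P_{T^c}h\|_{1,p}.$$
So $i$ is not added.

*After closure, the remainder is spread out.* Put $u=P_{T^c}w$. For $i\in S\setminus T$, the vector $p_iw/w_i$ is feasible in (6), and (6) fails. Hence
$$\|u\|_{\infty,p}\le C\|u\|_{1,p}. \tag{7}$$

*Sampling makes progress.* Suppose $T\ne S$, so that $u\ne0$. Since $\mathcal N$ is a subspace, we may rescale $w$ for the analysis so that $\|u\|_{1,p}=2/3$.

By Lemma 3(a), choose a $T$-independent set $Z'\subseteq S^c$ that controls all of $S^c$. Since $w_{Z'}=0$, Lemma 3(b) gives $\varphi_iu=w_i/p_i$ for every controlled $i$. Apply Lemma 9 with $\Lambda=C$ and $\eta=1/6$. Because $4Ne^{-t/(144C^2)}<1$, some $v\in\mathcal V_t$ satisfies
$$|\varphi_iv-w_i/p_i|<1/6\quad\text{for all controlled }i.$$
Choose this $v$. Every $i\notin S$ is controlled and has $|\varphi_iv|<1/6$, so it is not added. Every index in $F=\{i\notin T:|w_i|\ge p_i/3\}$ is added, whether controlled or not.

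The indices of $S\setminus(T\cup F)$ contribute at most $\nu(S)/3\le1/3$ to $\|u\|_{1,p}$. With (7), we get
$$\frac13\le\sum_{i\in F}p_i|u_i|\le\nu(F)\,\|u\|_{\infty,p}\le\frac{2C}3\,\nu(F).$$
Thus each sampling step increases $\nu(T)$ by at least $1/(2C)$. Since $\nu(S)\le1$, this run outputs $S$ after at most $2C$ sampling steps.

### C. Number of operations

There are at most $(N+1)^r$ choices in Step 1, and at most $(N+1)^r(4N)^t$ choices in each sampling step. The number of runs is therefore $N^{O(C(r+t))}=N^{O(\kappa^{12}\log N)}$. Each run uses a number of operations polynomial in $N$ and $\kappa$. ∎

## Appendix C: Proof of Theorem 6

### A. The algorithm

Set
$$L=22K^2\delta^{-3/2},\qquad s=2/\sqrt\delta,\qquad t=\lceil64L^4\ln(64\beta L^6)\rceil.$$

**Algorithm 2.** Start with $T=\emptyset$ and repeat the following. Compute the residual $\rho=z-D_TD_T^\dagger z$. If $\rho=0$, output the vector with entries $D_T^\dagger z$ on $T$ and zeros elsewhere, and stop. Otherwise put
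$$c=D^H\rho/\|\rho\|_2,\qquad Q=H_{\cdot,T}G_T^{-1}H_{T,\cdot}-H,\qquad U=\{i\notin T:|c_i|\ge p_i/(2L)\},$$
and choose one of two steps.

- *Greedy:* add the first index $i\notin T$ that maximizes $|c_i|/p_i$.
- *Sampling:* choose $v\in\mathcal V_t$, and add all $i\in U$ with $|c_i+s[Qv]_i|\ge p_i/(4L)$.

A run is abandoned if $G_T$ is singular, if a step adds nothing, or if it would need more than $4L^2$ sampling steps.

A run has at most $N$ steps, and is determined by the times of its sampling steps and the vectors used there. The number of runs is therefore $N^{O(L^2t)}$, which is the bound claimed.

### B. An invariant

Let $w$ be as in the theorem, with support $S$. We construct a run in which
$$\nu(T\setminus S)\le L^{-2}. \tag{8}$$
Assume (8). By (3), $G_{S\cup T}$ differs from $\operatorname{diag}(G_S,I)$ by a matrix of Frobenius norm at most $\sqrt3K/L\le\delta/2$. Hence $\lambda_{\min}(G_{S\cup T})\ge\delta/2$, and in particular $\|G_T^{-1}\|\le2/\delta$. Since $\nu(T)\le2$, it follows from (3) that
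$$|Q_{ij}|\le C_1p_ip_j,\qquad C_1:=5K^2/\delta.$$

We have $\rho=Dh$ for a vector $h$ that is supported on $S\cup T$ and agrees with $w$ outside $T$. Therefore $\|\rho\|_2^2\ge(\delta/2)\|P_{T^c}w\|_2^2$. If $\rho=0$, then $S\subseteq T$ and the output is $w$.

Otherwise put $u=P_{T^c}w/\|\rho\|_2$. Then $\rho/\|\rho\|_2=(I-D_TG_T^{-1}D_T^H)Du$, and consequently
$$u_i=c_i+[Qu]_i\quad(i\notin T),\qquad c_T=0,\qquad c^Hu=1. \tag{9}$$
Moreover, $\|c\|_2^2\le\beta$ and $\|u\|_{1,p}\le\|u\|_2\le\sqrt{2/\delta}$.

### C. Choice of step

*Suppose $\|u\|_{\infty,p}>2C_1\|u\|_{1,p}$.* By (9), $|c_i|/p_i\le C_1\|u\|_{1,p}$ for all $i\notin S\cup T$, while some $i\in S\setminus T$ exceeds this value. We take the greedy step, which adds an index of $S$.

*Suppose $\|u\|_{\infty,p}\le2C_1\|u\|_{1,p}$.* By (9), both $\|u\|_{\infty,p}$ and $\|c\|_{\infty,p}$ are at most $3C_1\sqrt{2/\delta}\le L$. Let
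$$F=\{i\in U:|u_i|\ge p_i/(2L)\}\subseteq S\setminus T.$$
For $i\notin F$ we have $|c_iu_i|\le p_i^2/2$. Hence $1=c^Hu\le\frac12\nu(S)+L^2\nu(F)$, which gives
$$\nu(F)\ge\frac1{2L^2}.$$
Also, $\nu(U)\le4L^2\|c\|_2^2\le4\beta L^2$.

Apply Lemma 9 to $u/s$ and the rows $sQ_{i,\cdot}/p_i$, with $\Lambda=L\ge sC_1$ and $\eta=1/(4L)$. Call $i\in U$ *bad* if $|[Q(sv-u)]_i|\ge p_i/(4L)$. The expected $\nu$-measure of the bad indices is at most
$$16\beta L^2e^{-t/(64L^4)}\le\frac1{4L^4}.$$
Take the sampling step with a $v$ that meets this bound. By (9), every index of $F$ that is not bad is added, and every added index outside $S$ is bad. Thus $\nu(T\cap S)$ grows by at least $1/(2L^2)-1/(4L^4)\ge1/(4L^2)$, while $\nu(T\setminus S)$ grows by at most $1/(4L^4)$.

Since $\nu(S)\le1$, at most $4L^2$ sampling steps occur, and (8) is preserved by induction. Every step adds an index of $S$, so the run ends by outputting $w$. ∎

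## Appendix D: Proof of Theorem 8

### A. The Hadamard–identity pair

Index rows and columns by $\mathbb F_2^{2m}$, so that $A_{\xi\zeta}=2^{-m}(-1)^{\xi\cdot\zeta}$. For every subspace $V$ of dimension $m$ we have $A1_{V^\perp}=1_V$.

Fix a subspace $W$ of dimension $m-j$, and put $z=1_W$. Each $m$-dimensional subspace $V\supseteq W$ gives the admissible solution
$$z=A1_{V^\perp}-1_{V\setminus W},$$
and different $V$ give different supports. These $V$ correspond to the $j$-dimensional subspaces of $\mathbb F_2^{m+j}$. Counting only graphs of linear maps $\mathbb F_2^j\to\mathbb F_2^m$ gives $2^{jm}=M^{j/2}$ of them. Finally, $g(n_x,n_e)=1-\sqrt{1-2^{-j}}\ge2^{-j-1}$.

### B. A symplectic dictionary

We use the classical symplectic polar graph [26]. Equip $\mathbb F_q^{2n}$, $n\ge2$, with the standard symplectic form. Call its one-dimensional subspaces *points*, and write $\pi_l=(q^l-1)/(q-1)$. There are $N_a=\pi_{2n}$ points.

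Let $E$ be the symmetric $0$–$1$ matrix recording orthogonality of points; its diagonal entries are $1$. Let $J$ be the all-ones matrix. Each point is orthogonal to $\pi_{2n-1}$ points, and two distinct points have $\pi_{2n-2}$ common orthogonal points. Hence $E^2=q^{2n-2}I+\pi_{2n-2}J$. On the orthogonal complement of the all-ones vector $\mathbf 1$, the eigenvalues of $E$ are therefore $\pm q^{n-1}$. Since $\pi_{2n}\ge2\pi_{2n-1}$, the matrix
$$\Sigma=q^{n-1}I-E+\tfrac12J$$
is positive semidefinite. Its diagonal entries are $q^{n-1}-\frac12$, and its other entries are $\pm\frac12$. After normalization it is the Gram matrix of a dictionary $A$ with $\mu_a=1/(2q^{n-1}-1)$.

Let $V$ be the set of $k=\pi_n$ points of an $n$-dimensional subspace that equals its symplectic complement. A point in $V$ is orthogonal to all $k$ points of $V$. Any other point is orthogonal to $\pi_{n-1}=k-q^{n-1}$ of them. Therefore
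$$\Sigma1_V=(q^{n-1}-k/2)\,\mathbf 1,$$
independently of $V$. For two such sets $V,V'$ we get $\Sigma(1_V-1_{V'})=0$, so $A1_V=A1_{V'}$.

The graphs of symmetric $n\times n$ matrices give $q^{n(n+1)/2}\ge N_a^{(\log_qN_a)/8}$ such sets, because $N_a<q^{2n}$. Finally,
$$(k-1)\mu_a=\frac{q\,(q^{n-1}-1)}{(q-1)(2q^{n-1}-1)}<\frac q{2(q-1)}=\frac12+\frac1{2(q-1)}.\qquad∎$$
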